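\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thm-restate}
\usepackage{geometry}
\usepackage{hyperref}

\let\emptyset=\varnothing
\def\NN{\mathbb N}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\newcommand{\Up}[1]{\lfloor #1 \rfloor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Normal trees of connectoids via elimination trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowler and Reich proved that a connected connectoid has a normal spanning tree
if and only if it has countable separation number, a property defined by the
existence of a certain well-order.

We give a short, self-contained proof of their theorem: starting from such a
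well-order, repeatedly deleting the least element of every component already
produces a normal spanning tree. With a different rule for choosing the deleted
elements, the same construction also yields their characterisation of normal
trees via dispersed sets.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Connectoids} were introduced by Bowler and Reich~\cite{BR1} as a common
framework for connectivity in graphs, digraphs, hypergraphs and finitary
matroids. Consider a nonempty set~$S$ and a family~$\cF$ of finite subsets
of~$S$ that contains $\emptyset$ and all singletons, and that contains the union
of any two of its members that intersect. A set $C \subseteq S$ is
\emph{connected} if any two of its elements lie in a common member of~$\cF$ that
is a subset of~$C$. Writing $\cC$ for the family of connected sets, the pair
$(S,\cC)$ is a \emph{connectoid}, and it is \emph{connected} if $S \in \cC$. The
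maximal connected subsets of a set $S' \subseteq S$ are its \emph{components},
and $\cK(S')$ denotes the set of these.

The role of rays is played by \emph{necklaces}. These are the unions of
sequences $(H_k)_{k \in \NN}$ of finite connected sets in which $H_j$ meets
$H_k$ precisely when $|j-k| \leq 1$. A rooted tree~$T$ with $V(T) \subseteq S$
and tree-order $\leq_T$ is a \emph{normal tree} of $(S,\cC)$ if
\begin{enumerate}[label=(N\arabic*)]
  \item\label{N1} a connected set that contains two incomparable vertices $u,v$
  of~$T$ also contains a vertex $w \leq_T u,v$,
  \item\label{N2} whenever $u \leq_T v$, some connected set contains $u$ and $v$
  but no vertex $w <_T u$, and
  \item\label{N3} every rooted ray of~$T$ has all but finitely many of its
  vertices in one necklace.
\end{enumerate}
It is \emph{spanning} if $V(T)=S$. A tree that satisfies \ref{N1} and~\ref{N2}
is a \emph{weak normal tree}.

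In~\cite{BR2}, Bowler and Reich determine which connectoids have normal spanning
trees. Say that a well-order $\leq$ of~$S$ is \emph{separating} if for every
$s \in S$ there is a finite set $X \subseteq \{t \in S : t<s\}$ such that $s$ is
the least element of its component in $\cK(S \setminus X)$. A connected
connectoid with a separating well-order has \emph{countable separation number}.
The larger part of their paper is devoted to the following result.

\begin{restatable}{thm}{SeparationNumber}\label{thm:main}
For a connected connectoid $(S,\cC)$, having a normal spanning tree is
equivalent to having countable separation number.
\end{restatable}

This is \cite[Theorem~1.4]{BR2}. The proof given there, which is the only one we
know of, adapts Pitz' proof of Halin's normal spanning tree
conjecture~\cite{PitzHalin}. It develops normal partition trees, rules out
barricades and Aronszajn trees with the help of Fodor's lemma, and derives a
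decomposition lemma, separately for regular and for singular cardinals. It then
proceeds by induction on $|S|$, using a Jung-type theorem at each step.

In this paper we show that the tree can be read off from the well-order. Take
the least element of~$S$ as the root and delete it. Take the least element of
each remaining component as a child of the root, delete these, and continue. If
some elements survived along a ray of this tree, then the least of them could
not be separated from its predecessors by finitely many of them. So nothing
survives, and this one fact makes the tree both spanning and normal. The proof
needs no transfinite recursion, no cardinal arithmetic and no earlier result on
connectoids.

The construction is the classical \emph{elimination tree} of a finite ordered
graph~\cite{Liu} or digraph~\cite{EL}, with the order reversed. Greedy
constructions of normal trees in $\omega$ steps appear in the work of
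Pitz~\cite{PitzUnified,PitzQuick}. The minimality argument just sketched is the
case of nested sets in \cite[Proposition~7.5]{BR2}, where it is a tool for
excluding obstructions. Our contribution is to apply it to the elimination tree
of the well-order itself, which makes the machinery listed above unnecessary.

As a supplement, we use elimination trees to shorten the proof of the Jung-type
theorem \cite[Theorem~1.1]{BR2} as well. It extends results of Jung~\cite{Jung}
and Pitz~\cite{PitzQuick} for graphs, and its terms are defined in
Section~\ref{sec:dispersed}.

\begin{restatable}{thm}{Dispersed}\label{thm:jung}
For a subset $U$ of the ground set of a connected connectoid $(S,\cC)$, the
following statements are equivalent:
\begin{enumerate}[label=(\arabic*)]
  \item every $r \in S$ is the root of a normal tree containing $U$,
  \item some weak normal tree contains $U$,
  \item some rooted tree satisfying \ref{N1} contains $U$,
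  \item $U$ is the union of countably many dispersed sets, and
  \item $U$ is the union of countably many fat $TK_{\aleph_0}$-dispersed sets.
\end{enumerate}
\end{restatable}

Section~\ref{sec:prelims} collects the facts we need about connected sets,
necklaces and elimination trees. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main}. Section~\ref{sec:dispersed}, on which nothing else
depends, contains the proof of Theorem~\ref{thm:jung}.

\section{Preliminaries}\label{sec:prelims}

Our graph-theoretic terminology follows~\cite{Diestel}, and
$\NN = \{1,2,\dots\}$. For a rooted tree~$T$ we write
$\Up{t}_T := \{v \in V(T) : t \leq_T v\}$. We denote the $n$-th level of~$T$ by
$T^n$, where $T^1$ consists of the root, and put
$T^{<n} := \bigcup_{m<n} T^m$. Throughout, $(S,\cC)$ is a connected connectoid.

\subsection{Connected sets}

We use the next two facts without further mention.

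\begin{prop}
A union of connected sets with a common element is connected. Every finite
subset of a connected set $C$ is contained in a finite connected subset of~$C$.
\end{prop}

\begin{proof}
Let $z$ be the common element. Any two elements of the union are joined to~$z$
by members of~$\cF$ inside the union, and the union of these two members is
in~$\cF$. For the second statement we may assume that $C \neq \emptyset$. Fix
$z \in C$, join each of the given elements to~$z$ by a member of~$\cF$
inside~$C$, and take the union.
\end{proof}

In particular, the components of a nonempty set $S'$ partition it, and a
connected subset of~$S'$ is contained in any component that it meets.

\subsection{Necklaces}

The following is a special case of \cite[Proposition~2.2]{BR1}. We include the
proof.

\begin{lemma}\label{lem:necklace}
Let $K_1 \supseteq K_2 \supseteq \cdots$ be connected sets with empty
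intersection, and let $t_n \in K_n$ for every $n \in \NN$. Then some necklace
contains all the $t_n$.
\end{lemma}

\begin{proof}
Every finite set is avoided by all but finitely many $K_n$. Put $n_1 := 1$.
Given $n_k$ and finite sets $H_1,\dots,H_{k-1}$, choose $n_{k+1} > n_k$ such
that $K_{n_{k+1}}$ avoids $H_1,\dots,H_{k-1}$. Then choose a finite connected
set $H_k \subseteq K_{n_k}$ that contains $t_n$ for all
$n_k \leq n \leq n_{k+1}$. The set $H_{k+1}$ meets $H_k$ in $t_{n_{k+1}}$, and
it avoids $H_1,\dots,H_{k-1}$ because it is a subset of $K_{n_{k+1}}$. Hence
$\bigcup_{k \in \NN} H_k$ is the desired necklace.
\end{proof}

\subsection{Elimination trees}

Let $U \subseteq S$. An \emph{elimination tree for $U$} is a rooted tree~$T$,
with a connected set $K_t \ni t$ for each vertex~$t$, that is built level by
level as follows. Choose a root $r \in S$ and put $K_r := S$. For every vertex
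$t$ of the current level and every $K \in \cK(K_t \setminus \{t\})$ that
meets~$U$, choose an element $t' \in K$, make it a child of~$t$, and put
$K_{t'} := K$.

By induction on $n$,
\begin{equation}\label{eq:levels}\tag{$*$}
  \text{the sets $K_t$ with $t \in T^n$ are distinct components of
  $S \setminus T^{<n}$.}
\end{equation}
Indeed, if this holds for $n$, then deleting $T^n$ removes only $t$ from $K_t$,
so the components of $K_t \setminus \{t\}$ are components of
$S \setminus T^{<n+1}$. In particular, no element is chosen twice, and $T$ is a
tree with $V(T) \subseteq S$.

\begin{lemma}\label{lem:elimination}
Every elimination tree $T$ for $U$ is a weak normal tree. For every
$u \in U \setminus V(T)$ there is a rooted ray $t_1t_2\dots$ of~$T$ with
$u \in \bigcap_{n \in \NN} K_{t_n}$.
\end{lemma}

\begin{proof}
We first show that $K_t \cap V(T) = \Up{t}_T$ for every $t \in T^n$. If
$t \leq_T v$, then $v \in K_v \subseteq K_t$. Conversely, a vertex $v \in K_t$
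is not in $T^{<n}$, so $x \leq_T v$ for some $x \in T^n$. Then
$v \in K_x \cap K_t$, and $x=t$ by~\eqref{eq:levels}.

Thus, for $u \leq_T v$, the set $K_u$ witnesses~\ref{N2}. For~\ref{N1}, let $C$
be a connected set that meets $V(T)$, and pick $w \in C \cap V(T)$ on the lowest
possible level. Then $C \subseteq K_w$ by~\eqref{eq:levels}, so $w \leq_T v$ for
all $v \in C \cap V(T)$.

Finally, if $u \in U \setminus V(T)$ lies in $K_t$, then it lies in a component
of $K_t \setminus \{t\}$. This component meets~$U$, so it is $K_{t'}$ for a
child $t'$ of~$t$. Starting at the root, we obtain the required ray.
\end{proof}

\section{Characterisation via countable separation number}\label{sec:main}

\SeparationNumber*

\begin{proof}
For the forward direction, which is essentially as in~\cite{BR2}, let $T$ be a
normal spanning tree. Let $\leq$ be a well-order of~$S$ that extends $\leq_T$;
for example, well-order each level and put the levels one after another. Given
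$s \in S$, let $X$ be the finite set $\{t : t <_T s\}$, and let $K$ be the
component of $S \setminus X$ that contains~$s$. No element of~$K$ is
incomparable with $s$ in~$T$, since otherwise $K$ would meet $X$ by~\ref{N1}.
Hence $K \subseteq \Up{s}_T$, and $s$ is the $\leq$-least element of~$K$. So
$\leq$ is separating.

For the backward direction, let $\leq$ be a separating well-order. Let $T$ be
the elimination tree for~$S$ in which we always choose the least element, so
that $t = \min K_t$ for every vertex~$t$. We claim that
\[
  \bigcap_{n \in \NN} K_{t_n} = \emptyset
  \qquad \text{for every rooted ray $t_1t_2\dots$ of $T$.}
\]

Suppose not, and let $s$ be the least element of this intersection. Let $X$ be a
finite set of elements smaller than~$s$ such that $s$ is least in its component
of $S \setminus X$. By the choice of~$s$, no element of~$X$ lies in all the sets
$K_{t_n}$. As these sets decrease and $X$ is finite, some $K_{t_n}$ avoids~$X$.
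This $K_{t_n}$ is connected and contains~$s$, so it is a subset of the component
of $s$ in $S \setminus X$. Therefore $s = \min K_{t_n} = t_n$. This contradicts
$s \in K_{t_{n+1}} \subseteq K_{t_n} \setminus \{t_n\}$ and proves the claim.

By the claim and Lemma~\ref{lem:elimination}, $T$ is a weak normal tree with
$V(T)=S$. By the claim and Lemma~\ref{lem:necklace}, it also
satisfies~\ref{N3}.
\end{proof}

In the backward direction $t \leq_T v$ implies $v \in K_t$ and hence $t \leq v$.
So the proof also describes all witnesses of countable separation number:

\begin{cor}
A well-order of $S$ is separating if and only if it extends the tree-order of a
normal spanning tree of $(S,\cC)$. \qed
\end{cor}

\section{Characterisation via dispersed sets}\label{sec:dispersed}

We recall the definitions from~\cite{BR2}. A subset of $S$ is \emph{dispersed}
if no necklace contains infinitely many of its elements. For disjoint finite
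sets $X,Y \subseteq S$, an \emph{$X$--$Y$ link} is the union of two intersecting
finite connected sets $C_1,C_2$ with $X \subseteq C_1 \setminus C_2$ and
$Y \subseteq C_2 \setminus C_1$. Its elements outside $X \cup Y$ form its
\emph{interior}, and $X$--$Y$ links with disjoint interiors are
\emph{internally disjoint}. A \emph{fat $TK_{\aleph_0}$} consists of pairwise
disjoint finite connected \emph{branch sets} $B_1,B_2,\dots$ and, for all
$m \neq n$, an uncountable family of pairwise internally disjoint $B_m$--$B_n$
links. A set is \emph{fat $TK_{\aleph_0}$-dispersed} if it meets only finitely
many branch sets of each fat $TK_{\aleph_0}$.

In the proof that (5) implies (1), the closure conditions and the way in which a
fat $TK_{\aleph_0}$ is found are those of Bowler and Reich, who build on
Pitz~\cite{PitzUnified,PitzQuick}. The difference is that we add one vertex at a
time, taken from a queue, and so need no results on extending normal trees.

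\Dispersed*

\begin{proof}
Clearly (1) implies (2), and (2) implies (3).

\smallskip\noindent\textbf{(3) implies (4).}
Let $T$ satisfy~\ref{N1}, and let $N = \bigcup_{k \in \NN} H_k$ be a necklace.
We show by induction that $N \cap T^n$ is finite for all~$n$, so that the levels
of $T$ are dispersed. If $N \cap T^{<n}$ is finite, then for some $m$ the
connected set $N' := \bigcup_{k \geq m} H_k$ avoids $T^{<n}$. By~\ref{N1}, $N'$
contains at most one vertex of~$T^n$, and $N \setminus N'$ is finite.

\smallskip\noindent\textbf{(4) implies (5).}
Suppose that a set $W$ meets infinitely many branch sets of a fat
$TK_{\aleph_0}$. Discarding the others, we may assume that it meets all the
branch sets $B_1,B_2,\dots$. Recursively choose a $B_n$--$B_{n+1}$ link $H_n$
whose interior avoids the countable set
$\bigcup_{m \in \NN} B_m \cup \bigcup_{m<n} H_m$. Then
$\bigcup_{n \in \NN} H_n$ is a necklace, so $W$ is not dispersed.

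\smallskip\noindent\textbf{(5) implies (1).}
Let $U = \bigcup_{i \in \NN} U_i$ with each $U_i$ fat
$TK_{\aleph_0}$-dispersed. For all disjoint finite $X,Y \subseteq S$, fix a
maximal family $\cP_{X,Y}$ of pairwise internally disjoint $X$--$Y$ links, and
enumerate it if it is countable.

We build an elimination tree $T$ for $U$ with root~$r$, together with a finite
list $M_t$ of elements of~$S$ for every vertex~$t$. We use the same symbol for a
list and its set of entries. Put $M_r := (r)$. Given $t \in T^n$ and a component
$K \in \cK(K_t \setminus \{t\})$ that meets~$U$, append to $M_t$
\begin{enumerate}[label=(\alph*)]
  \item\label{a} an element of $K \cap U_i$, for the least $i$ with
  $K \cap U_i \neq \emptyset$,
  \item\label{b} for every $x \leq_T t$, the elements of a finite connected
  subset of $K_x$ that contains $M_t \cap K_x$, and
  \item\label{c} for all disjoint $X,Y \subseteq M_t$ with $\cP_{X,Y}$
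  countable, the elements of the first $n$ links in $\cP_{X,Y}$, as far as these
  exist.
\end{enumerate}
As the child $t'$ of $t$ in $K$ we choose the first entry of the new list that
lies in~$K$, and we let $M_{t'}$ be this new list.

Consider a rooted ray $t_1t_2\dots$ of~$T$ and write $K_n := K_{t_n}$. The lists
$M_{t_n}$ are initial segments of one infinite list~$M$, which has the following
properties:
\begin{enumerate}[label=(\roman*)]
  \item\label{i} $M \cap \bigcap_{n \in \NN} K_n = \emptyset$,
  \item\label{ii} $M \cap K_n$ is connected for every $n$, and
  \item\label{iii} if $X,Y \subseteq M$ are finite and disjoint and $\cP_{X,Y}$
  is countable, then $\bigcup \cP_{X,Y} \subseteq M$.
\end{enumerate}
For~\ref{i}, note that the first entry of $M$ that lies in $K_n$ is~$t_n$. Since
$K_{n+1} \subseteq K_n \setminus \{t_n\}$, the position of this entry increases
strictly with~$n$, so every entry lies in only finitely many~$K_n$. Any finite
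subset of~$M$ is contained in $M_{t_m}$ for all large~$m$, so \ref{ii} follows
from~\ref{b} and \ref{iii} follows from~\ref{c}.

By \ref{i} and~\ref{ii}, Lemma~\ref{lem:necklace} applies to the sets
$M \cap K_n$ and shows that our ray lies in a necklace. Together with
Lemma~\ref{lem:elimination}, this proves that $T$ is a normal tree.

Now suppose that some $u \in U_i$ is not a vertex of~$T$. By
Lemma~\ref{lem:elimination}, we can choose the ray above so that $u \in K_n$ for
all~$n$. Then $u \notin M$ by~\ref{i}. By~\ref{a}, every $M \cap K_n$ contains
an element $u_n \in U_1 \cup \dots \cup U_i$. Pick a finite connected set
$C_n \subseteq K_n$ containing $u$ and~$u_n$. By~\ref{ii}, there is a finite
connected set $B_n$ with $C_n \cap M \subseteq B_n \subseteq M \cap K_n$.
Replacing $C_n$ by $C_n \cup B_n$, we may assume that $C_n \cap M = B_n$.

By~\ref{i}, each $B_n$ meets only finitely many of the sets
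$K_m \supseteq B_m$. Hence there is an infinite set $I \subseteq \NN$ such that
the sets $B_n$ with $n \in I$ are pairwise disjoint and all meet the same~$U_j$.
For distinct $m,n \in I$, the set $C_m \cup C_n$ is a $B_m$--$B_n$ link whose
interior contains $u$ and avoids~$M$. If $\cP_{B_m,B_n}$ were countable, then
by~\ref{iii} we could add this link to it, contrary to its maximality. So the
sets $B_n$ with $n \in I$ are the branch sets of a fat $TK_{\aleph_0}$, and they
all meet~$U_j$. This contradiction shows that $T$ contains~$U$.
\end{proof}

\end{document}
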